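# Evaporation of solitons of Kundu-Eckhaus equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the Kundu-Eckhaus equation when the coefficient of its derivative term has a small real (Raman) part $\varepsilon$. We prove that a prepared soliton accelerates for an exponentially long time and emits mass at the initial rate $(8+o(1))e^{-5/(4\varepsilon)}$. Its amplitude at time $e^{c/\varepsilon}$, $0<c<5/2$, tends to $\min(1,5/(4c))$ as $\varepsilon\to0$.

Kundu [1] found that the substitution $Q=q\exp(-i\delta\int^x|q|^2)$ carries the nonlinear Schrödinger equation $iq_t+q_{xx}-2\sigma|q|^2q=0$ into

$$iQ_t+Q_{xx}-2\sigma|Q|^2Q+a_3\delta^2|Q|^4Q+2ia_4\delta(|Q|^2)_xQ=0 \tag{1}$$

with $a_3=a_4=1$. Levko and Volkov [2] varied the multipliers $a_3,a_4$ and studied their influence on the solitons numerically. For real $a_4$ a substitution of the same kind gives the cubic-quintic equation, whose solitons are explicit.

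For non-real $a_4$ the last term of (1) contains the Raman term of fiber optics. It causes the self-frequency shift observed in [3] and computed by Gordon [4]. Accelerating profiles, their Airy tails and the resulting radiation were studied in [5]-[9], and the tunnelling mechanism is known from those works. They are formal or numerical. In [8, Sec. IV] it is noted that even the Airy approximation of the tail had not been justified. Logarithmic decay caused by exponentially small radiation was predicted for another equation in [10]. We know of no proof that a Raman soliton survives for an exponentially long time, or of its decay law.

In this letter we prove both, with the exact exponent and prefactor. Take $\sigma=-1$ and write (1) as

$$iQ_t+Q_{xx}+2|Q|^2Q+\gamma|Q|^4Q+2\kappa(|Q|^2)_xQ=0,\qquad \gamma\in\mathbb R,\ \kappa\in\mathbb C. \tag{2}$$

Reflection in $x$ changes the sign of $\kappa$, so we assume $\varepsilon=\operatorname{Re}\kappa>0$. Put $B=e^{-5/(8\varepsilon)}$ and define $\Lambda$ by

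$$\Lambda'=-4\Lambda^3e^{-5/(4\varepsilon\Lambda)},\quad\Lambda(0)=1,\qquad\text{so that}\quad e^{5/(4\varepsilon\Lambda(t))}=B^{-2}+\frac5\varepsilon\int_0^t\Lambda. \tag{3}$$

**Theorem.** *Fix $0<\theta<1$ and $C_0>0$. Let $|\kappa|\le C_0$, $|\gamma-|\kappa|^2|\le C_0\varepsilon^2$, and let $\varepsilon$ be sufficiently small. There are Schwartz profiles*

$$Q_\lambda(y)=\lambda\operatorname{sech}(\lambda y)\,e^{-i\lambda(1+\tanh\lambda y)\operatorname{Im}\kappa}+O_{H^1}(\varepsilon),\qquad \tfrac13\le\lambda\le2,$$

*with the following property. For all Schwartz data with $\|Q(0)-Q_1\|_2\le B$, the solution of (2) exists for $0\le t\le B^{\theta-4}$ and*

$$Q(t,X(t)+y)=e^{i(\xi(t)y+\vartheta(t))}\big(Q_{\lambda(t)}(y)+R(t,y)+W(t,y)\big),$$

*where*

$$\lambda(t)=\Lambda((1+o(1))t)+O(B^{1-\theta}), \tag{4}$$

$$\xi'=-\tfrac{16}{15}\varepsilon\lambda^4+O(\varepsilon^3),\qquad X'=2\xi+O(B^{1-\theta}), \tag{5}$$

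$$\|R\|_2^2=(2+o(1))(1-\Lambda(t))+O(B^{2-\theta}),\qquad \|R\|_\infty+\|W\|_2\le B^{1-\theta}. \tag{6}$$

*The parameters are continuous and piecewise $C^1$. The errors are uniform in time, data and coefficients as $\varepsilon\to0$.*

Formula (5) is Gordon's law. By (3) and (4),

$$\lambda(e^{c/\varepsilon})\to\min\Big(1,\frac5{4c}\Big),\qquad 0<c<\tfrac52 .$$

Thus the soliton is intact for $c<5/4$. For $5/4<c<5/2$ it has radiated the fraction $1-5/(4c)$ of its mass.

We begin the proof by removing the derivative term, combining the substitutions of [1] and [11]. Let $\rho=|Q|^2$, $j=\operatorname{Im}(\bar QQ_x)$ and $P=\int_{-\infty}^x\rho$. Equation (2) gives $P_t=-2j-2\rho^2\operatorname{Im}\kappa$. Since $\rho Q_x=(\rho_x/2+ij)Q$, the function $\varphi=Qe^{\kappa P}$ satisfies

$$i\varphi_t+\varphi_{xx}=e^{\kappa P}\big(iQ_t+Q_{xx}+2\kappa\rho_xQ+|\kappa|^2\rho^2Q\big).$$

Write $\gamma-|\kappa|^2=g\varepsilon^2$ and $n_\varphi=\int_{-\infty}^x|\varphi|^2$. Then $e^{2\varepsilon P}=1+2\varepsilon n_\varphi$, and (2) becomes

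$$i\varphi_t+\varphi_{xx}+N(\varphi)=0,\quad N(\varphi)=F(n_\varphi,\varphi),\quad F(n,z)=\frac{2|z|^2z}{1+2\varepsilon n}+\frac{g\varepsilon^2|z|^4z}{(1+2\varepsilon n)^2}. \tag{7}$$

The inverse map is $Q=\varphi\Psi(n_\varphi)$, where $\Psi(n)=(1+2\varepsilon n)^{-\kappa/(2\varepsilon)}$. The local mass law of (7) gives the same $P_t$, so (2) and (7) are equivalent. Both maps are Lipschitz on bounded subsets of $L^2$.

Equation (7) is semilinear and conserves $\|\varphi\|_2$. For bounded mass, $\|N(\varphi)\|_{H^1}\lesssim(1+\|\varphi\|_\infty^4)\|\varphi\|_{H^1}$. The usual local theory [12] therefore gives a Schwartz solution, which continues as long as its $L^4_tL^\infty_x$ norm is finite.

Fix $\eta>0$ much smaller than $\theta$, and put $\tau_0=B^{-\eta}$. Implicit constants may depend on $\eta,\theta,C_0$. We write $f\preceq g$ if $f\le B^{-C\eta}g$ for small $\varepsilon$, with $C$ absolute. In particular, powers of $1/\varepsilon$ and fixed powers of $\tau_0$ are $\preceq1$. A quantity is *negligible* if it is $O(B^k)$ for every $k$. Finally,

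$$s=\operatorname{sech}y,\quad s_\lambda=\lambda\operatorname{sech}\lambda y,\quad b_\lambda=e^{-5/(8\varepsilon\lambda)},\quad \|f\|_\pm=\|\langle y\rangle^{\pm2}f\|_2,\quad (f,g)=\operatorname{Re}\int f\bar g.$$

The notation $L^2_\pm$ means the $L^2$ norm in time of $\|\cdot\|_\pm$.

First we construct the profile in an accelerating frame and compute its flux.

**Lemma 1.** *For $\frac13\le\lambda\le2$ there are real functions $\Phi_\lambda,E_\lambda$ and numbers $a_\lambda$, smooth in $\lambda$, with*

$$\Phi_\lambda''+(a_\lambda y-\lambda^2)\Phi_\lambda+N(\Phi_\lambda)=E_\lambda,\qquad a_\lambda=\tfrac{16}{15}\varepsilon\lambda^4+O(\varepsilon^3),\quad\partial_\lambda a_\lambda=O(\varepsilon). \tag{8}$$

*In every Schwartz seminorm, $\Phi_\lambda-s_\lambda$ and its $\lambda$-derivative are $O(\varepsilon)$, while $E_\lambda$ and $\partial_\lambda E_\lambda$ are $\preceq b_\lambda$. There is a weight $\Omega_\lambda$ with $e^{-(1-\eta)\lambda|y|}\le\Omega_\lambda\le e^{-c|y|}$, $c=c(\eta)>0$, and $|\Phi_\lambda|\lesssim\Omega_\lambda$. The outgoing wave $G_\lambda=(-\partial^2+\lambda^2-a_\lambda y-i0)^{-1}E_\lambda$ satisfies*

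$$|G_\lambda|\preceq b_\lambda,\qquad\Omega_\lambda|G_\lambda|\preceq b_\lambda^2,\qquad \Gamma(\lambda):=2\operatorname{Im}\int E_\lambda G_\lambda=(8+o(1))\lambda^3b_\lambda^2. \tag{9}$$

*Proof.* It suffices to treat $\lambda=1$. In general we take $\Phi_\lambda(y)=\lambda\Phi(\lambda y)$, with $\Phi$ constructed for the parameter $\varepsilon\lambda$.

Choose a smooth nondecreasing function $h$, with $h'$ compactly supported, such that $h(x)=x$ on $[-2,1-\eta]$ and $h\le1-\eta/2$. Let $K_a=(1-h(ay)-\partial^2)^{-1}$ and $c_0=\sqrt\eta/10$. By the maximum principle, $K_a$ maps $e^{-c'|y|}L^\infty$ into $e^{-c'|y|}W^{2,\infty}$ for $0\le c'\le3c_0$. Each derivative in $a$ costs a power of $y$. Hence the map

$$(U,a,\varepsilon)\mapsto U-K_a\big[2U^3+2\varepsilon(U^2)'U+(g+1)\varepsilon^2U^5\big]$$

is smooth for real $U\in e^{-c_0|y|}C_b^1$. It vanishes at $(s,0,0)$, where its derivative in $(U,a)$ is

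$$(u,a)\mapsto(1-\partial^2)^{-1}(L_+u-ays),\qquad L_+=1-\partial^2-6s^2.$$

We have $\ker L_+=\mathbb Rs'$ and $\int yss'=-1$. The Fredholm alternative and the implicit function theorem give a locally unique smooth branch $(U,a)(\varepsilon)$ with $\int Us'=0$.

Pairing the first-order equation with $s'$ gives $a'(0)=\int((s^2)')^2=16/15$. The symmetry $(y,a,\varepsilon)\to(-y,-a,-\varepsilon)$ shows that $a(\varepsilon)$ is odd. This proves the expansion of $a$, and also $e^{-2/(3a)}=(1+o(1))B$. The function $\Phi=U\exp(\varepsilon\int_{-\infty}^yU^2)$ solves (8) with

$$E=(ay-h(ay))\Phi.$$

All derivatives of $\Phi$ and $E$ in $(y,\varepsilon)$ are uniformly $O(e^{-c_0|y|/2})$.

Put $I(y)=\int_0^y\sqrt{1-h(ay')}\,dy'$ for $y\ge0$, put $I(y)=|y|$ for $y<0$, and let $\Omega=e^{-(1-\eta)I}$. We have $I'^2\ge\eta/2$ and $I''=O(a)$ away from zero. The potential $N(\Phi)/\Phi$ is $O(e^{-c_0|y|})$. So, outside a fixed interval, $\Omega$ is a supersolution for $-\partial^2+1-h(ay)-N(\Phi)/\Phi$, and $|\Phi|\lesssim\Omega$.

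The function $E$ is supported where $y\le-2/a$ or $y\ge y_c=(1-\eta)/a$, and $I(y_c)=\frac2{3a}(1-\eta^{3/2})$. In $L^1\cap L^\infty$ its left part is therefore $\preceq B^3$ and its right part is $\preceq B$. These bounds hold on a parameter interval of length $\varepsilon^2$. Landau-Kolmogorov interpolation with the uniform bounds on high derivatives gives the seminorm bounds for $E$ and $\partial_\varepsilon E$.

With $\mathsf x(y)=a^{-2/3}(1-ay)$, the outgoing resolvent has the kernel

$$\pi a^{-1/3}\operatorname{Ai}\big(\mathsf x(\min(y,y'))\big)\,(\operatorname{Bi}+i\operatorname{Ai})\big(\mathsf x(\max(y,y'))\big).$$

We use $|\operatorname{Ai}(x)|\lesssim e^{-\frac23x_+^{3/2}}$ and $|\operatorname{Bi}(x)|\lesssim e^{\frac23x_+^{3/2}}$. The kernel is $O(a^{-1/3})$ everywhere. For $y\le y_c\le y'$ it is $\preceq Be^{I(y_+)}$. This gives the first two bounds of (9).

Let $\mathcal A(y)=\operatorname{Ai}(\mathsf x(y))$. The kernel and integration by parts in (8) give

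$$\Gamma=2\pi a^{-1/3}\Big(\int\mathcal AE\Big)^2=2\pi a^{-1/3}\Big(\int\mathcal A\,N(\Phi)\Big)^2.$$

The Airy asymptotics give $\mathcal A(0)^2\sim a^{1/3}e^{-4/(3a)}/(4\pi)$ and $\mathcal A(y)/\mathcal A(0)\to e^y$. This ratio is $O(\langle y\rangle e^{2I(y)})$, while $|N(\Phi)|\lesssim\Omega^3$. By dominated convergence,

$$\mathcal A(0)^{-1}\int\mathcal AN(\Phi)\to\int2s^3e^y\,dy=4 .$$

Hence $\Gamma=(8+o(1))B^2$. ∎

Next we put the solution in a moving frame. Let $\chi$ be a smooth cutoff at scale $\tau_0$, with $0\le\chi\le1$, equal to $1$ for $y\le-2\tau_0$ and to $0$ for $y\ge-\tau_0$. Set

$$\varphi(t,X+y)=\sqrt\mu\,e^{i(\xi y+\vartheta)}v(t,y),\qquad\mu=1+2\varepsilon\int\chi(y)|\varphi(t,X+y)|^2dy.$$

The factor $\mu$ removes the influence of mass far to the left of the soliton. Indeed,

$$1+2\varepsilon n_\varphi=\mu(1+2\varepsilon\tilde n),\qquad\tilde n(y)=\int(1_{y'<y}-\chi(y'))|v|^2dy'.$$

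With $\alpha=-\xi'$, $\nu=2\xi-X'$ and $\omega=\vartheta'+\xi^2-\xi X'$, equation (7) becomes

$$v_t=\mathcal Tv+iF(\tilde n,v)-\frac{\mu'}{2\mu}v,\qquad\mathcal T=i(\partial^2+\alpha y-\omega)-\nu\partial, \tag{10}$$

$$\mu'=2\varepsilon\mu\int\chi'\big(2\operatorname{Im}(\bar vv_y)+\nu|v|^2\big). \tag{11}$$

By (3), on $[0,B^{-4}]$ we have $\frac12-o(1)\le\Lambda\le1$ and $t|\Lambda'|\lesssim\varepsilon$. Choose a step function $\ell(t)\in[\frac13,1]$ with $O(\varepsilon^{-3/4})$ steps and $|\ell-\Lambda|\le\varepsilon^{3/4}$. Define

$$\mathcal Lw=i(w''-\ell^2w+4s_\ell^2w+2s_\ell^2\bar w),\qquad(k_1,k_2,k_3,k_4)=(\partial_\ell s_\ell,\ s_\ell',\ iys_\ell,\ is_\ell).$$

Let $\Pi$ be the orthogonal projection onto the real span of the $k_j$. The parameters are defined by the ordinary differential equations

$$\sum_jm_jk_j=\Pi(\mathcal L+\ell^2)(v-\Phi_\lambda),\qquad m=(\lambda',\ \nu,\ a_\lambda-\alpha,\ \omega-\lambda^2), \tag{12}$$

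with $\lambda(0)=1$ and $X(0)=\xi(0)=\vartheta(0)=0$. We decompose

$$v=\Phi_\lambda+r+w,\qquad r_t=\mathcal Tr+iE_\lambda,\quad r(0)=0.$$

Then $\|w(0)\|_2\lesssim B$. On an interval $[0,t_1]$ with $t_1\le B^{\theta-4}$, put

$$\mathcal N(w)=\|w\|_{L^\infty L^2}+\|w\|_{L^4L^\infty}+\|\langle y\rangle^{-1}w\|_{L^2H^{1/2}}$$

and assume

$$\mathcal N(w)\le B^{1-\theta/10},\qquad\|r\|_\infty\le B^{1/2},\qquad|\lambda-\Lambda|\le\varepsilon. \tag{13}$$

These bounds hold for small $t_1$, and we shall improve all three. They imply

$$|m|\lesssim\|w\|_-+\int\Omega_\lambda|r|\lesssim B^{1/2},\qquad\alpha\asymp\varepsilon,\qquad B^3\le b_{\lambda(t)}\lesssim\beta(t):=(B^{-2}+t)^{-1/2}. \tag{14}$$

The field $r$ eventually carries mass of order one, but it is spread thinly and does not return to the soliton.

**Lemma 2.** *Assume (13).*

*(a) $\|r\|_\infty\preceq B$ and $\int\|r\|_6^3\,dt\preceq B$. The $H^1$ norm of $r$ on $y\le-\tau_0$ is negligible.*

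*(b) $|r|\preceq\beta$ for $|y|\le2\tau_0$. The function $\varrho(t)=\|\Omega_\lambda r\|_{L^1\cap L^\infty}$ satisfies $\|\varrho\|_{L^2_t}\preceq B$.*

*(c) $\|r\|_2\preceq B$ for $t\le\tau_0$, and $\big|\frac d{dt}\|r\|_2^2-\Gamma(\lambda)\big|\preceq b_\lambda^2\bar m+B^{10}$ for $t\ge\tau_0$, where $\bar m(t)=\int_{t-\tau_0}^t|m|$.*

*Proof.* As in the Avron-Herbst formula [13], the propagator of $\mathcal T$ from $t-\tau$ to $t$ is

$$f\mapsto e^{i(qy+\Theta)}(e^{i\tau\partial^2}f)(y-d). \tag{15}$$

Here $q,d,\Theta$ vanish at the initial time and solve $q'=\alpha$, $d'=2q+\nu$, $\Theta'=-q^2-\nu q-\omega$. At fixed $t$,

$$\partial_\tau d=2\tau\alpha(t-\tau)+\nu(t-\tau).$$

So $\partial_\tau d\asymp\varepsilon\tau$ and $d\asymp\varepsilon\tau^2$ for $\tau\ge1$. The standard pointwise bound for the free evolution of a Schwartz function gives, for every $k$,

$$|r(t,y)|\preceq\int_0^t\beta(t-\tau)\langle\tau\rangle^{-1/2}K^k\,d\tau,\qquad K=\Big\langle\frac{y-d}{\langle\tau\rangle}\Big\rangle^{-1}. \tag{16}$$

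The same holds for $r_y$ with an extra factor $\langle\tau\rangle$.

If $\tau_*$ minimizes $|y-d|$ over $1\le\tau\le t$, then $|y-d(\tau)|\gtrsim\varepsilon\tau|\tau-\tau_*|$ on that interval. Thus $\int K^2d\tau\lesssim1/\varepsilon$, and $\|r\|_\infty\preceq B$. Hölder's inequality gives

$$\|r\|_6^6\preceq\int_0^t\beta(t-\tau)^6\langle\tau\rangle^{-2}d\tau\lesssim\beta(t)^6+B^4\beta(t)^4.$$

The square root of this has time integral $\preceq B$. For $y\le-\tau_0$ we have both $K^{-1}\gtrsim\sqrt{\varepsilon|y|}$ and $K^{-1}\gtrsim\varepsilon\tau$. This proves (a).

Let $|y|\le2\tau_0$ and $t\ge\tau_0$. The contribution of $\tau\ge\tau_0$ to (16) is negligible, because there $K^{-1}\gtrsim\varepsilon\tau$. The wave $G_\lambda$ is the same Duhamel integral over $0<\tau<\infty$, with $\lambda$ constant and $m=0$. Its tail is negligible for the same reason.

For $\tau\le\tau_0$, freezing the parameters at $\lambda(t)$ changes $\lambda,q,d,\Theta$ by $O(\tau_0^4\bar m)$. Therefore

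$$|r(t,y)-G_{\lambda(t)}(y)|\preceq b_\lambda\bar m+B^{10}. \tag{17}$$

Outside $|y|\le2\tau_0$, both $\Omega_\lambda$ and $E_\lambda$ are negligible. From (9) and (17) we obtain the first part of (b), and

$$\varrho\preceq\beta^2+B\bar m\,1_{t\ge\tau_0}+B1_{t\le\tau_0}.$$

By (14), $\|\varrho\|_{L^2}\preceq B+B(\mathcal N(w)+\|\varrho\|_{L^2})$. Absorbing the last term proves (b). Part (c) follows from (17) and $\frac d{dt}\|r\|_2^2=2\operatorname{Im}\int E_\lambda r$. ∎

To estimate $w$ we use a virial identity. If $\zeta_t=\mathcal T\zeta+f$ and $J=\int\psi\operatorname{Im}(\bar\zeta\zeta_y)$ with real $\psi(y)$, then

$$J'=\int\Big[2\psi'|\zeta_y|^2+\big(\alpha\psi-\tfrac12\psi'''\big)|\zeta|^2+\nu\psi'\operatorname{Im}(\bar\zeta\zeta_y)\Big]-\big(i(2\psi\partial+\psi')\zeta,f\big). \tag{18}$$

Below, $p=-i\partial_y$.

**Lemma 3.** *Under (13), every solution of $u_t=\mathcal Tu+f_1+f_2$ satisfies*

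$$\mathcal N(u)\preceq\|u(0)\|_2+\|f_1\|_{L^2_+}+\|f_2\|_{L^1L^2}.$$

*Proof.* First let $f_1=f_2=0$. By (15), the first two parts of $\mathcal N$ obey the free Strichartz estimates.

Apply (18) to $\zeta=\langle p\rangle^{-1/2}u$ with $\psi=\arctan y$. The source is a commutator with $i\alpha y$, and its $H^1$ norm is $O(\|\zeta\|_2)$. Also $|J|\lesssim\|u\|_2^2$. Hence

$$\int\|\langle y\rangle^{-1}u\|_{H^{1/2}}^2dt\lesssim\int\big(\|\langle y\rangle^{-1}\zeta_y\|_2^2+\|\zeta\|_2^2\big)dt\lesssim\|u(0)\|_2^2+\int\|\zeta\|_2^2dt.$$

Since $|\hat u|$ is translated with speed $\alpha\asymp\varepsilon$, the last integral is $O(\varepsilon^{-1}\log(2+t_1))\|u(0)\|_2^2$. This proves the homogeneous estimate, and Minkowski's inequality treats $f_2$.

By duality and interpolation, the unretarded Duhamel integral maps $L^{\mathsf q}_t(\|\cdot\|_+)$ into $\mathcal N$ with norm $\preceq1$, for $1\le\mathsf q\le2$. The Christ-Kiselev lemma [14] transfers such a bound to the retarded integral when the output time exponent exceeds $\mathsf q$. Take $1/\mathsf q=1/2+\eta$. Hölder's inequality in time then costs only $t_1^\eta\preceq1$. ∎

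There is no conserved energy to control the interaction of $w$ with the soliton. The next lemma shows that the acceleration removes perturbations faster than this interaction amplifies them.

**Lemma 4.** *Assume (13), and suppose that on an interval starting at $t_0$, with $\ell$ constant,*

$$w_t=\mathcal Tw+i(4s_\ell^2w+2s_\ell^2\bar w)-\Pi(\mathcal L+\ell^2)w+f_0+f_1+f_2, \tag{19}$$

*where $\|f_0\|_+\lesssim\varepsilon^{3/4}\|w\|_-$. Then on that interval*

$$\|w\|_{L^\infty L^2}+\varepsilon^{1/3}\|w\|_{L^2_-}\lesssim\|w(t_0)\|_2+\varepsilon^{-1/3}\|f_1\|_{L^2_+}+\|f_2\|_{L^1L^2}.$$

*Proof.* Rescale to $\ell=1$. We use the known conjugation of the linearized cubic equation to the free one [15], [16]. Its combination with virial estimates is an idea taken from Martel [17]. Put

$$T=\tanh y,\quad S=\partial+T,\quad H=1-\partial^2,\quad Dw=S^2w+2s^2\operatorname{Re}w,\quad A=H^{-1}D.$$

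Direct differentiation gives $SS^*=H$ and

$$(S^2+2s^2)(H-2s^2)=HS^2,\qquad S^2(H-6s^2)=H(S^2+2s^2).$$

Thus $A\mathcal L=-iHA$. Since $D(sf)=s(f''+2s^2\operatorname{Re}f)$, the kernel of $A$ is exactly the real span of the $k_j$. The operator $A$ is bounded in the norms $\|\cdot\|_2$ and $\|\cdot\|_\pm$.

Let $z=Aw$ and $Z=Sw-S^*z$. Then $SZ=-2s^2\operatorname{Re}w$ and $\int sZ=2\int Tsw$. Solving this first-order equation gives

$$|Z|\lesssim s\,\|w\|_- .$$

Moreover $S(w+z)=2Tz+Z$. The right inverse $f\mapsto s\int_0^yf/s$ of $S$ has kernel $O(e^{-|y-y'|})$. So $w$ is a bounded operator applied to $Aw$, plus a compact operator applied to $w$. This holds both for $\|\cdot\|_2$ and for $\|\cdot\|_-$. Since $\ker A$ is the range of $\Pi$,

$$\|w\|_2\lesssim\|z\|_2+\|\Pi w\|_2,\qquad\|w\|_-\lesssim\|z\|_-+\|\Pi w\|_2. \tag{20}$$

The commutators with $A$ are

$$A(iyw)-iyz=2iH^{-1}(Tz+Z-ys^2\bar w),\qquad A(iw)-iz=-2iH^{-1}(s^2\bar w),$$

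$$Aw_y-z_y=-2H^{-1}\big(s^2w_y+(s^2)'\operatorname{Re}w\big).$$

Since $|\alpha|+|\nu|+|\omega-1|\lesssim\varepsilon^{3/4}$, equation (19) gives

$$z_t=\mathcal Tz+2i\alpha H^{-1}(Tz)+f_3+A(f_1+f_2),\qquad\|f_3\|_+\lesssim\varepsilon^{3/4}\|w\|_-,$$

$$(\Pi w)_t=-\Pi w+\Pi(f_1+f_2)+O(\varepsilon^{3/4}\|w\|_-).$$

Set $\zeta=(1-\partial)^{-1}z$, $M=2-\arctan p$, and

$$\mathcal E=\varepsilon^{3/4}\|w\|_-^2+\|w\|_-\|f_1\|_++\|w\|_2\|f_2\|_2.$$

The operator $MH^{-1}$ has a bounded, rapidly decreasing convolution kernel. Hence the kernel of $[MH^{-1},T]$ decreases rapidly in both variables, and

$$|(Mz,iH^{-1}Tz)|=\tfrac12|(z,i[MH^{-1},T]z)|\lesssim\|z\|_-^2.$$

The term $i\alpha y$ translates frequencies, and $dM/dp=-(1+p^2)^{-1}$. Consequently

$$\frac d{dt}(Mz,z)\le-\alpha\|\zeta\|_2^2+C\mathcal E. \tag{21}$$

Now apply (18) to $\zeta$, with $\psi=\arctan(y/L)$ and $L=\varepsilon^{-1/3}$. Besides $(1-\partial)^{-1}(f_3+Af_1+Af_2)$, the source contains only

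$$i\alpha(1-\partial)^{-1}(\zeta+2H^{-1}Tz),$$

whose $H^1$ norm is $O(\varepsilon\|\zeta\|_2)$. Also $|\psi'''|+\nu^2\lesssim\varepsilon$. Therefore

$$J'\ge\int\psi'|\zeta_y|^2-C\varepsilon\|\zeta\|_2^2-C\mathcal E. \tag{22}$$

For a large constant $C_1$, the functional $\mathcal F=C_1(Mz,z)-J+\|\Pi w\|_2^2$ is comparable to $\|w\|_2^2$, by (20). From (21) and (22),

$$\mathcal F'\le-\mathcal D+C\mathcal E,\qquad\mathcal D=\int\psi'|\zeta_y|^2+\varepsilon\|\zeta\|_2^2+\|\Pi w\|_2^2.$$

The one-dimensional Sobolev inequality gives

$$\|\langle y/L\rangle^{-1}\zeta\|_\infty^2\lesssim L^{-1}\|\zeta\|_2^2+L\|\langle y/L\rangle^{-1}\zeta_y\|_2^2\le L^2\mathcal D.$$

Together with $z=\zeta-\zeta_y$ and (20), this yields $\mathcal D\gtrsim\varepsilon^{2/3}\|w\|_-^2$. Since $\varepsilon^{3/4}\ll\varepsilon^{2/3}$,

$$\mathcal F'+c\varepsilon^{2/3}\|w\|_-^2\lesssim\varepsilon^{-2/3}\|f_1\|_+^2+\mathcal F^{1/2}\|f_2\|_2.$$

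Integration proves the lemma. ∎

*Proof of the Theorem.* Put $f=r+w$ and write

$$F(\tilde n,\Phi_\lambda+f)=N(\Phi_\lambda)+N'(\Phi_\lambda)f+\mathcal R,$$

where $N'$ is the real derivative of $N$. We have

$$\Delta:=\tilde n-n_{\Phi_\lambda}=2\int_{-\infty}^y\Phi_\lambda\operatorname{Re}f+\Delta_2,\qquad \Delta_2=\int(1_{y'<y}-\chi)|f|^2-\int\chi(\Phi_\lambda^2+2\Phi_\lambda\operatorname{Re}f).$$

Both $\Delta$ and $\Delta_2$ are bounded. For $|y|\le\tau_0$, Lemma 2(b) gives $\Delta^2+|\Delta_2|\preceq\|w\|_-^2+\beta^2$. Taylor's formula gives

$$|\mathcal R|\lesssim\Omega_\lambda\big(|f|^2+\Delta^2+|\Delta_2|\big)+|f|^3+|f|^5.$$

Since $\Omega_\lambda$ is negligible for $|y|>\tau_0$, we can split $\mathcal R=\mathcal R_1+\mathcal R_2$ with $\|\mathcal R_1\|_+\preceq\beta^2$ and

$$\|\mathcal R_2\|_2\preceq\|w\|_\infty\|w\|_-+\|w\|_-^2+\|r\|_6^3+\|w\|_2\big(\|w\|_\infty^2+\|w\|_\infty^4\big).$$

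Write $\mathcal N=\mathcal N(w)$. Hölder's inequality, (13) and $t_1\le B^{\theta-4}$ give

$$\|\mathcal R_1\|_{L^2_+}\preceq B,\qquad\|\mathcal R_2\|_{L^1L^2}\preceq B+(1+t_1^{1/4})\mathcal N^2+t_1^{1/2}\mathcal N^3+\mathcal N^5\preceq B. \tag{23}$$

On the support of $\chi'$, the function $\Phi_\lambda+r$ is negligible in $H^1$. By (11) and the duality between $H^{1/2}$ and $H^{-1/2}$,

$$\int|\mu'|\,dt\preceq\mathcal N^2+B^{10}\preceq B. \tag{24}$$

Equations (8), (10) and (12) show that $w$ solves (19) with total source

$$i\big(N'(\Phi_\lambda)w-4s_\ell^2w-2s_\ell^2\bar w\big)-\sum_jm_j(k_j^\lambda-k_j)+iN'(\Phi_\lambda)r-\Pi(\mathcal L+\ell^2)r+i\mathcal R-\frac{\mu'}{2\mu}v.$$

Here $k^\lambda=(\partial_\lambda\Phi_\lambda,\Phi_\lambda',iy\Phi_\lambda,i\Phi_\lambda)$, so $\|k_j^\lambda-k_j\|_+\lesssim\varepsilon^{3/4}$. By (12), $m$ is linear in $w+r$.

Let $f_0$ consist of the first term and the $w$-part of the second. Then $\|f_0\|_+\lesssim\varepsilon^{3/4}\|w\|_-$. Let $f_2=i\mathcal R_2-\mu'v/(2\mu)$, and let $f_1$ be the rest. Then $\|f_1\|_+\preceq\varrho+\beta^2$. Lemma 2(b), (23) and (24) give

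$$\|f_1\|_{L^2_+}+\|f_2\|_{L^1L^2}\preceq B.$$

Apply Lemma 4 on each step of $\ell$. The constants multiply to $e^{O(\varepsilon^{-3/4})}\preceq1$, so $\|w\|_{L^\infty L^2}+\|w\|_{L^2_-}\preceq B$. Then apply Lemma 3, treating all localized terms of (19) as sources. With Lemma 2(a) and (14) we obtain

$$\mathcal N(w)+\|r\|_\infty+|m|\preceq B,\qquad|\mu-1|\preceq B^2. \tag{25}$$

This improves the first two bounds in (13).

It remains to control $\lambda$. Put $\mathcal M(\lambda)=\|\Phi_\lambda\|_2^2$, so that $\mathcal M'=2+O(\varepsilon)$. Conservation of $\mu\|v\|_2^2$ and (25) give

$$\big|\mathcal M(\lambda)+\|r\|_2^2-\mathcal M(1)\big|\preceq B.$$

Since $\int\beta^2dt\preceq1$, Lemma 2(c) and (25) give $\big|\|r\|_2^2-\int_0^t\Gamma(\lambda)\big|\preceq B$. Define $\tilde\lambda$ by

$$\mathcal M(\tilde\lambda)=\mathcal M(1)-\int_0^t\Gamma(\lambda).$$

Then $|\lambda-\tilde\lambda|\preceq B$, and (9) gives

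$$\tilde\lambda'=-(4+o(1))\tilde\lambda^3e^{-5/(4\varepsilon\tilde\lambda)},\qquad\tilde\lambda(0)=1.$$

Thus $\tilde\lambda(t)=\Lambda((1+o(1))t)$, which is (4). Since $t|\Lambda'|\lesssim\varepsilon$, we get $\lambda-\Lambda=o(\varepsilon)$, and the last bound of (13) is improved. By continuity and the continuation criterion, the solution exists and (13) holds on $[0,B^{\theta-4}]$.

Formula (5) follows from (8), (12) and (25). As $\lambda-\Lambda=o(\varepsilon)$, we have $\Gamma(\lambda)=-(2+o(1))\Lambda'$. So Lemma 2(c) gives

$$\|r\|_2^2=(2+o(1))(1-\Lambda)+O(B^{2-\theta}).$$

Finally, undoing the substitution gives

$$Q(t,X+y)=\mu^{-i\operatorname{Im}\kappa/(2\varepsilon)}e^{i(\xi y+\vartheta)}\,v\,\Psi(\tilde n).$$

Absorb the first factor in the phase, and set

$$Q_\lambda=\Phi_\lambda\Psi(n_{\Phi_\lambda}),\qquad R=r\Psi(\tilde n),\qquad W=w\Psi(\tilde n)+\Phi_\lambda\big(\Psi(\tilde n)-\Psi(n_{\Phi_\lambda})\big).$$

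For bounded $n$ we have $\Psi(n)=e^{-in\operatorname{Im}\kappa}+O(\varepsilon)$ in $C^1$. Also $|\Delta|\preceq B$ for $|y|\le\tau_0$. This gives the expansion of $Q_\lambda$ and (6). ∎

We can now compare the influence of the terms of (1) for $\sigma=-1$. For real $a_4$, the soliton of [2] with parameter $E_0<0$ has peak intensity $I_0$ equal to the least positive root of

$$I_0+\tfrac13(a_3-a_4^2)\delta^2I_0^2=-E_0.$$

This is the classical cubic-quintic formula. The amplitude falls with $a_3$ and grows with $|a_4|$, in agreement with the trends reported in [2].

For any fixed real $a_3$, real $\delta\ne0$ and non-real $a_4$, scaling shows that the Theorem applies to solitons of sufficiently small amplitude $A_0$, with $\varepsilon=|\delta\operatorname{Im}a_4|A_0$. The Raman part then dominates, since neither $a_3$ nor $\operatorname{Re}a_4$ enters the leading terms of (4)-(6). At times $A_0^2t=e^{c/\varepsilon}$, $5/4<c<5/2$, the amplitude is

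$$\frac{5+o(1)}{4\,|\delta\operatorname{Im}a_4|\,\log t}.$$

The Theorem concerns data exponentially close to the constructed profile and follows the soliton until it has lost almost half of its amplitude. Larger perturbations and later times are not covered.

**Literature**

[1] A. Kundu. J. Math. Phys. **25**, 3433 (1984).
[2] D. Levko, A. Volkov. Modeling of Kundu-Eckhaus equation. arXiv preprint (February 2007).
[3] F. M. Mitschke, L. F. Mollenauer. Opt. Lett. **11**, 659 (1986).
[4] J. P. Gordon. Opt. Lett. **11**, 662 (1986).
[5] L. Gagnon, P. A. Bélanger. Opt. Lett. **15**, 466 (1990).
[6] N. Akhmediev, W. Królikowski, A. J. Lowery. Opt. Commun. **131**, 260 (1996).
[7] A. V. Gorbach, D. V. Skryabin. Opt. Express **16**, 4858 (2008).
[8] A. V. Gorbach, D. V. Skryabin. Phys. Rev. A **76**, 053803 (2007); arXiv:0707.1598.
[9] M. Facão, M. I. Carvalho, D. F. Parker. Phys. Rev. E **81**, 046604 (2010).
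[10] H. Segur, M. D. Kruskal. Phys. Rev. Lett. **58**, 747 (1987).
[11] F. Calogero, S. De Lillo. Inverse Problems **3**, 633 (1987).
[12] T. Cazenave. Semilinear Schrödinger equations. AMS, Providence, 2003.
[13] J. E. Avron, I. W. Herbst. Commun. Math. Phys. **52**, 239 (1977).
[14] M. Christ, A. Kiselev. J. Funct. Anal. **179**, 409 (2001).
[15] D. J. Kaup. Phys. Rev. A **42**, 5689 (1990).
[16] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai. SIAM J. Math. Anal. **39**, 1070 (2007).
[17] Y. Martel. Probab. Math. Phys. **3**, 839 (2022).
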